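\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}
\title{Constraining the speed of sound of inflation from Planck data and unitarity in moving frames}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Planck bispectrum limits the speed of sound of the inflationary perturbations to $c_s>0.029$. A second limit follows from the measured power spectrum if the effective field theory of inflation is perturbatively unitary up to an energy $\Lambda$. The best such bound that is independent of the unknown couplings $M_3$ and $M_4$ comes from $d$-wave scattering of a pair of Goldstone bosons at rest. We show that the much larger $s$-wave can also be used, because the couplings cannot cancel it for all velocities of the pair at once. Including all velocities strengthens the bound on $c_s^4/(1-c_s^2)$ by a factor of $8.9$, and we prove that the new constant is optimal for tree-level two-body scattering. The critical sound speed rises from $0.31$ to $0.51$. We also derive a bound that uses only a limited range of velocities. With the Planck normalization it gives $c_s>0.12$ for $\Lambda=40H$ and $c_s>0.27$ for $\Lambda=80H$, in place of $0.09$ and $0.18$. These limits are conditional on $\Lambda$. The limit from the bispectrum alone is unchanged.
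\end{abstract}

\section{Introduction}

The statistics of the Cosmic Microwave Background (CMB) test how the primordial perturbations propagated and interacted. In the effective field theory (EFT) of single field inflation \cite{Cheung}, a small speed of sound $c_s$ comes with large interactions, so a limit on the interactions is a lower limit on $c_s$. The difficulty is that the theory has two further couplings, $M_3$ and $M_4$, which can hide the effect of a small $c_s$. The known limits deal with this in different ways.

\begin{itemize}
\item \textbf{The bispectrum} constrains $c_s$ and $M_3$ together \cite{SSZ}. Banerjee and Khanchandani \cite{BK} found $c_s>0.019$ from the Planck 2015 intervals. At 95\% CL, Planck 2018 gave $c_s>0.021$ \cite{Planck18}, and the recent analysis of Philcox gives $c_s>0.029$ \cite{Philcox}.

\item \textbf{Scattering at rest} relates $c_s$ to the energy at which perturbative unitarity fails. The $s$-wave was used in \cite{BGP}, but it can be cancelled by a choice of $M_4$. Baumann, Green, Lee and Porto \cite{BGLP} therefore used the $d$-wave, which depends on $c_s$ only.

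\item \textbf{Scattering in motion} carries more information, because inflation breaks boosts. This idea is due to Grall and Melville \cite{GM}. They quote the $d$-wave result as the cutoff in energy, find a separate cutoff in momentum set by a cubic coupling, and use both as a prior on the Planck bispectrum.
\end{itemize}

Here we eliminate $M_4$ between scattering at rest and scattering in motion, and then eliminate $M_3$. Let $f_\pi^4=2M_{pl}^2|\dot H|c_s$, let $N$ be the largest amplitude allowed by unitarity (Section 2), and define
\begin{equation}\label{eq:m}
m=\frac{5}{12N}\,\frac{1-c_s^2}{c_s^4}\,\frac{\Lambda^4}{f_\pi^4}.
\end{equation}
The bound of \cite{BGLP,GM} is $m\le25$. We show that couplings $M_3,M_4$ which keep all two-particle states of total energy up to $\Lambda$ perturbatively unitary exist if and only if $m\le m_*\simeq2.82$.

Section 2 sets up the action and states our assumption. Section 3 computes the amplitude, derives the bounds and applies the Planck data. Section 4 compares the outcome with earlier work.

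\section{The Effective Field Theory of inflation}

At lowest order in derivatives, the action in unitary gauge is \cite{Cheung}
\begin{equation*}
S=\int d^4x\sqrt{-g}\Big[\tfrac12M_{pl}^2R+M_{pl}^2\dot Hg^{00}-M_{pl}^2(3H^2+\dot H)+\sum_{n\ge2}\frac{M_n^4}{n!}(g^{00}+1)^n\Big].
\end{equation*}
The Goldstone boson $\pi$ is introduced by $t\to t+\pi$, and the curvature perturbation is $\zeta=-H\pi$. The speed of sound obeys $c_s^{-2}=1+2M_2^4/(M_{pl}^2|\dot H|)$, and we take $0<c_s\le1$. We use the combinations
\begin{equation}
w=\frac1{c_s^2},\qquad x=w-1,\qquad y=1-c_s^2-\frac43\frac{c_s^2M_3^4}{M_{pl}^2|\dot H|},\qquad z=y-x .
\end{equation}
The two amplitudes of the bispectrum are \cite{SSZ,BK}
\begin{equation}\label{eq:fnl}
f_{NL}^{\dot\pi(\partial_i\pi)^2}=-\frac{85}{324}\,x,\qquad f_{NL}^{\dot\pi^3}=-\frac{5}{81}\,y .
\end{equation}
DBI inflation has $z=0$.

We make the same approximations as \cite{BGLP,GM}. We neglect mixing with gravity and operators with more derivatives, and we treat the scattering of subhorizon modes as in flat space. Rescale the spatial coordinates so that sound travels at unit speed, and put $Y=\dot\pi^2-(\nabla\pi)^2$. Then $-(g^{00}+1)$ becomes $X=2\dot\pi-x\dot\pi^2+wY$, and
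\begin{equation*}
\frac{\mathcal L}{f_\pi^4}=\frac{X}{2w}+\frac{xX^2}{8w}+\frac{y-x/w}{16}X^3+\frac{c_s^3M_4^4}{24f_\pi^4}X^4+\dots
\end{equation*}
Expanding to fourth order and dropping a total derivative,
\begin{equation}\label{eq:Lpi}
\frac{\mathcal L}{f_\pi^4}=\frac Y2+\frac z2\dot\pi^3+\frac x2\dot\pi Y+\frac{xw}{8}Y^2+\Big(\frac{3wz}4+\frac{x^2}2\Big)\dot\pi^2Y+\lambda_0\dot\pi^4 .
\end{equation}
The coupling $M_4^4$ appears only in $\lambda_0$, which can take any real value.

\paragraph{The unitarity condition}
Consider two quanta with total energy $E$ and total momentum $vE$, where $0\le v<1$ is the velocity of the pair in units of $c_s$. The free theory is Lorentz invariant in the rescaled coordinates. We can therefore label the pair by the direction $\mathbf n$ of one quantum in the centre of mass frame, and the phase space is $(8\pi)^{-1}d\Omega/4\pi$ for every $v$.

The amplitude $\mathcal A(\mathbf n,\mathbf n')$ is the kernel of an operator on even functions $\psi(\mathbf n)$, with measure $d\Omega/4\pi$. Including the factor $1/2$ for identical particles, the elastic block of the $S$-matrix is $1+i\mathcal A/16\pi$. Its norm is at most one, so the Hermitian part of $\mathcal A$ has norm at most $16\pi$. Perturbative unitarity is the requirement that the tree amplitude obey this bound:
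\begin{equation}\label{eq:U}
|\langle\psi|\mathcal A|\psi\rangle|\le N\langle\psi|\psi\rangle\qquad\text{for all even $\psi$ and all }E\le\Lambda ,
\end{equation}
with $N=16\pi$. At rest this is the usual partial wave condition $|\mathrm{Re}\,a_l|\le1/2$. The numbers quoted in \cite{BGLP,GM} correspond to the stricter choice $N=8\pi$. We keep $N$ general and always compare at equal $N$. It is convenient to write
\begin{equation*}
\eta=\frac{Nf_\pi^4}{\Lambda^4},\qquad\text{so that}\qquad m=\frac{5xw}{12\eta}.
\end{equation*}

\section{Calculation of the bounds}

\paragraph{Reduction of the action}
The vertex $\dot\pi Y$ vanishes on shell and can be removed by a field redefinition (see for example \cite{GJS}). Define $\chi$ by $\pi(t,\mathbf r)=\chi(T,\mathbf r)$ with $T=t-x\pi(t,\mathbf r)$. This is local order by order, $\pi=\chi-x\chi\dot\chi+\dots$, so it does not change tree amplitudes. We have
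\begin{equation*}
\dot\pi=\frac{\dot\chi}{1+x\dot\chi},\qquad\nabla\pi=\frac{\nabla\chi}{1+x\dot\chi},\qquad dt=(1+x\dot\chi)\,dT .
\end{equation*}
A term of degree $n$ in Eq.~\eqref{eq:Lpi} is thus multiplied by $(1+x\dot\chi)^{1-n}$. With $Y$ now built from $\chi$, and $\lambda=\lambda_0-xz$, we get
\begin{equation}\label{eq:Lchi}
\frac{\mathcal L}{f_\pi^4}=\frac Y2+\frac z2\dot\chi^3+\frac{xw}8Y^2+\frac{3wz}4\dot\chi^2Y+\lambda\dot\chi^4 .
\end{equation}

\paragraph{Kinematics}
Let $\mu,\mu'$ be the components of $\mathbf n,\mathbf n'$ along the total momentum. Put
\begin{equation*}
b=v^2,\qquad c=\mathbf n\cdot\mathbf n',\qquad h=1-b\mu^2,\qquad h'=1-b\mu'^2 .
\end{equation*}
For the process $12\to34$, the frequencies and Mandelstam variables are
\begin{gather*}
\omega_{1,2}=\tfrac E2(1\pm v\mu),\qquad\omega_{3,4}=\tfrac E2(1\pm v\mu'),\qquad\omega_1\omega_2\omega_3\omega_4=\tfrac1{16}E^4hh',\\
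s=E^2(1-b),\qquad t=-\tfrac s2(1-c),\qquad u=-\tfrac s2(1+c).
\end{gather*}

\paragraph{Calculation for the contact terms}
The three quartic vertices of Eq.~\eqref{eq:Lchi} give
\begin{align*}
f_\pi^4\mathcal A_{Y^2}&=\frac{xw}4(s^2+t^2+u^2)=\frac{xw}8E^4(1-b)^2(3+c^2),\\
f_\pi^4\mathcal A_{\dot\chi^2Y}&=\frac{3wz}2\big[s(\omega_1\omega_2+\omega_3\omega_4)-t(\omega_1\omega_3+\omega_2\omega_4)-u(\omega_1\omega_4+\omega_2\omega_3)\big]\\
&=\frac{3wz}8E^4(1-b)\big[4-b(\mu^2+\mu'^2+2c\mu\mu')\big],\\
f_\pi^4\mathcal A_{\dot\chi^4}&=24\lambda\,\omega_1\omega_2\omega_3\omega_4=\frac{3\lambda}2E^4hh' .
\end{align*}

\paragraph{Calculation for the exchange term}
Two $\dot\chi^3$ vertices give
\begin{align*}
f_\pi^4\mathcal A_{ex}&=-9z^2\omega_1\omega_2\omega_3\omega_4\Big[\frac{E^2}s+\frac{(\omega_1-\omega_3)^2}t+\frac{(\omega_1-\omega_4)^2}u\Big]\\
&=-\frac{9z^2}{16}E^4hh'\,\frac{1-bK}{1-b},
\end{align*}
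where
\begin{equation*}
K=\frac{(\mu-\mu')^2}{|\mathbf n-\mathbf n'|^2}+\frac{(\mu+\mu')^2}{|\mathbf n+\mathbf n'|^2}.
\end{equation*}
Since $0\le K\le2$, the kernel is bounded for every $v<1$.

\paragraph{Total amplitude}
We trade the free coupling $M_4$ for $\ell=3\lambda/2-9z^2/16$. The sum of all the terms is
\begin{equation}\label{eq:A}
\begin{split}
\frac{f_\pi^4}{E^4}\mathcal A={}&xw(1-b)^2\,\frac{5+P_2(c)}{12}+\frac{3wz}8(1-b)\big[4-b(\mu^2+\mu'^2+2c\mu\mu')\big]\\
&+hh'\Big[\ell-\frac{9z^2}{16}\frac b{1-b}(1-K)\Big],
\end{split}
\end{equation}
where $P_2$ is the Legendre polynomial.

At $b=0$ this agrees with the sum of Eqs.~(3.14) and (3.15) of \cite{BGLP}. Only two partial waves are then nonzero, and Eq.~\eqref{eq:U} reads
\begin{equation}\label{eq:rest}
\Big|\frac5{12}xw+\frac32wz+\ell\Big|\le\eta,\qquad\frac{xw}{60}\le\eta .
\end{equation}
The second condition is the known bound $m\le25$. The first can always be met by adjusting $\ell$. However, the terms that $\ell$ has to cancel fade away as $b$ grows, while the term containing $\ell$ does not. This is the source of the improvement.

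\paragraph{Bound from a finite velocity}
Take $\psi$ to be an even function of $\mu$ alone. The kernel can then be averaged over the relative azimuth $\varphi$, and the scalar product reduces to $\int_0^1d\mu$. Under this average $c\to\mu\mu'$ and $P_2(c)\to P_2(\mu)P_2(\mu')$. The average of $(p-q\cos\varphi)^{-1}$ is $(p^2-q^2)^{-1/2}$, so that
\begin{equation*}
\frac1{|\mathbf n\mp\mathbf n'|^2}\to\frac1{2|\mu\mp\mu'|},\qquad K\to\max(|\mu|,|\mu'|).
\end{equation*}
Writing $1-\max(\mu,\mu')=\int_0^1d\sigma\,\theta(\sigma-\mu)\theta(\sigma-\mu')$ turns the exchange term into a square:
\begin{equation}\label{eq:G}
\langle\psi|hh'(1-K)|\psi\rangle=\int_0^1G(\sigma)^2d\sigma,\qquad G(\sigma)=\int_0^\sigma h\psi\,d\mu .
\end{equation}

Now choose $\psi=1-\mu^2$. The integrals we need over $[0,1]$ are
\begin{gather*}
\int\psi=\frac23,\qquad\int\mu^2\psi=-\int P_2\psi=\frac2{15},\qquad\int\psi^2=\frac8{15},\qquad\int h\psi=\frac{2(5-b)}{15},\\
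G=\sigma-\frac{1+b}3\sigma^3+\frac b5\sigma^5,\qquad\int G^2=\frac{4\,(2805-770b+61b^2)}{51975}.
\end{gather*}
At $E=\Lambda$, the condition $\langle\psi|\mathcal A|\psi\rangle\ge-N\langle\psi|\psi\rangle$, multiplied by $225f_\pi^4/4\Lambda^4$, becomes
\begin{equation}\label{eq:moving}
\frac{21}2(1-b)^2xw+\frac32(1-b)(25-3b)wz+(5-b)^2\ell-Q_3z^2\ge-30\eta ,
\end{equation}
with $Q_3$ given below. Eq.~\eqref{eq:rest} requires $\ell\le\eta-\frac5{12}xw-\frac32wz$. Substituting this in Eq.~\eqref{eq:moving} removes $M_4$ and leaves
\begin{equation}\label{eq:main1}
\boxed{\,Q_1\,xw+Q_2\,wz+Q_3\,z^2\le R\,\eta\,}
\end{equation}
where
\begin{align*}
Q_1&=\frac{-1+202b-121b^2}{12},&Q_2&=3b(9-b),\\
Q_3&=\frac{3b\,(2805-770b+61b^2)}{1232\,(1-b)},&R&=30+(5-b)^2 .
\end{align*}
For $0<b<1$ we have $Q_3>0$. Minimizing over $z$ then removes $M_3$ as well:
\begin{equation}\label{eq:univ}
\frac1{c_s^4}\Big[Q_1(1-c_s^2)-\frac{Q_2^2}{4Q_3}\Big]\le R\,\eta .
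\end{equation}
These two inequalities use unitarity only at rest and at the single velocity $v$. For $c_s\ll1$, Eq.~\eqref{eq:univ} gives $m\lesssim7.5$ at $v=0.9$ and $m\lesssim4.4$ at $v=0.95$.

\paragraph{Bound from all velocities}
Suppose now that Eq.~\eqref{eq:U} holds for every $v<1$. As $b\to1$, $Q_3$ diverges and the other coefficients stay finite, so Eq.~\eqref{eq:main1} forces $z=0$. This much was observed in \cite{GM}.

Put $e=1-b$ and $\nu=-\ell/\eta$, and let $\Pi_l$ be the projector on angular momentum $l$, whose kernel is $(2l+1)P_l(c)$. For $z=0$ and $E=\Lambda$, Eq.~\eqref{eq:A} is the operator
\begin{equation}\label{eq:op}
\frac{\mathcal A}N=me^2\Big(\Pi_0+\frac1{25}\Pi_2\Big)-\nu|h\rangle\langle h| .
\end{equation}
The function $h$ lies in the span of the orthonormal functions $1$ and $\sqrt5P_2(\mu)$, with components
\begin{equation*}
h_0=\frac{2+e}3,\qquad h_2=-\frac{2(1-e)}{3\sqrt5}.
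\end{equation*}

Let $m>1$. The $s$-wave at rest requires $\nu\ge m-1>0$. For a positive definite operator $D$, the operator $D-\nu|h\rangle\langle h|$ is non-negative exactly when $\nu\langle h|D^{-1}|h\rangle\le1$. Hence $\mathcal A\ge-N$ is equivalent to
\begin{equation}\label{eq:Phi}
\nu\,\Phi(e,m)\le1,\qquad\Phi(e,m)=\frac{(2+e)^2}{9(1+me^2)}+\frac{4(1-e)^2}{45(1+me^2/25)}.
\end{equation}
The function $(m-1)\max_{0\le e\le1}\Phi(e,m)$ is continuous and strictly increasing for $m\ge1$. It starts at zero and is at least $8(m-1)/15$. There is therefore a unique $m_*$ with
\begin{equation*}
(m_*-1)\max_{0\le e\le1}\Phi(e,m_*)=1,
\end{equation*}
and unitarity requires $m\le m_*$.

To locate $m_*$, note that $\Phi(0.11,2.83)=0.5486>1/1.83$, so $m_*<2.83$. In the other direction, replacing $1+me^2/25$ by $1$ gives
\begin{equation*}
45(1+2.8e^2)\Big[\frac1{1.8}-\Phi(e,2.8)\Big]\ge1-12e+49.8e^2>0,
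\end{equation*}
so $m_*>2.80$. The maximum lies near $e=0.11$ and gives $m_*\simeq2.82$. Thus, for any $M_3$ and $M_4$,
\begin{equation}\label{eq:main2}
\boxed{\,\frac{c_s^4}{1-c_s^2}\ge\frac5{12\,m_*N}\,\frac{\Lambda^4}{f_\pi^4},\qquad m_*\simeq2.82\,}
\end{equation}
This is stronger than the $d$-wave bound by the factor $25/m_*\simeq8.9$.

\paragraph{Optimality of the constant}
We now show that for every $m\le m_*$ some couplings satisfy Eq.~\eqref{eq:U} for all $v<1$. Take $z=0$. Since $\mathcal A\propto E^4$, it is enough to consider $E=\Lambda$. If $m\le1$, the choice $\nu=0$ works.

If $1<m\le m_*$, take $\nu=m-1<2$. Then $\mathcal A\ge-N$ by Eq.~\eqref{eq:Phi}, and it remains to check $\mathcal A\le N$. On functions orthogonal to $1$ and $P_2(\mu)$, the eigenvalues of Eq.~\eqref{eq:op} are $0$ and $me^2/25<1$. On the span of these two functions,
\begin{equation*}
1-\frac{\mathcal A}N=\begin{pmatrix}d_0+\nu h_0^2&\nu h_0h_2\\\nu h_0h_2&d_2+\nu h_2^2\end{pmatrix},\qquad d_0=1-me^2,\quad d_2=1-\frac{me^2}{25}.
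\end{equation*}
Here $d_2>0.88$, so the lower diagonal entry is positive and $\nu h_2^2/d_2\le(1-e)^2/4$. Also $d_0\ge-\nu e^2$. The determinant therefore obeys
\begin{equation*}
d_2\Big[\nu h_0^2+d_0\Big(1+\frac{\nu h_2^2}{d_2}\Big)\Big]\ge\nu d_2\Big[h_0^2-e^2-\frac{(1-e)^2}4\Big]\ge0,
\end{equation*}
because $h_0^2-e^2\ge(h_0-e)^2=4(1-e)^2/9$. The matrix is non-negative, as required. No stronger bound on $c_s$ than Eq.~\eqref{eq:main2} can be derived from Eq.~\eqref{eq:U}.

\paragraph{Dependence on the definition of the cutoff}
In a moving pair one quantum can have frequency above $\Lambda/2$, which never happens at rest. An improvement remains if we exclude such states. Take $E=4\Lambda/5$, with $\psi=1-\mu^2$ for $|\mu|\le1/4$ and $\psi=0$ otherwise. All external frequencies are then at most $\Lambda/2$.

As $b\to1$, Eq.~\eqref{eq:G} tends to a positive number, so $z=0$ is again forced. Only the term containing $\ell$ survives the limit, and it gives
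\begin{equation*}
\nu\,(4/5)^4\int_0^{1/4}(1-\mu^2)^2d\mu\le1 .
\end{equation*}
Hence $m\le1+\nu<11.2$, still well below $25$.

\paragraph{Power spectrum}
The amplitude of the scalar spectrum is
\begin{equation*}
A_s=\frac{H^2}{8\pi^2\epsilon c_sM_{pl}^2}=\frac{H^4}{4\pi^2f_\pi^4},\qquad\epsilon=-\frac{\dot H}{H^2}.
\end{equation*}
Planck measures $A_s=2.10\times10^{-9}$ \cite{PlanckPar}, so $f_\pi=58.9H$. With the conservative value $N=16\pi$,
\begin{equation}
\eta=\frac4{\pi A_s}\frac{H^4}{\Lambda^4}=6.06\times10^8\,\frac{H^4}{\Lambda^4}.
\end{equation}
Eq.~\eqref{eq:main2} becomes
\begin{equation}\label{eq:num}
\frac{c_s}{(1-c_s^2)^{1/4}}\ge\frac{\Lambda}{253H},
\end{equation}
whereas the $d$-wave gives $\Lambda/437H$ on the right.

\paragraph{Experimental constraints}
The limit $v\to1$ is an idealization. The flat space amplitude requires $\Lambda(1-v)$ to be large compared with $H$ and with any correction to the linear dispersion relation. For quoted limits we therefore use Eq.~\eqref{eq:main1}. As a benchmark we set $v=1-4H/\Lambda$, so that every external frequency is at least $2H$. This is at the edge of the subhorizon regime, and we have not computed the corrections from the expansion. They vanish at fixed $v$ as $H/\Lambda\to0$, and Eq.~\eqref{eq:main1} can be used with any smaller $v$.

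For low $\Lambda$ the bispectrum adds information. Planck PR4 gives $f_{NL}^{equil}=6\pm46$ and $f_{NL}^{orthog}=-8\pm21$ \cite{PR4}. In our variables, the mean values of the two estimators computed in \cite{Planck13} are
\begin{equation*}
f_{NL}^{equil}=-0.275x-0.0780y,\qquad f_{NL}^{orthog}=0.0159x+0.0167y .
\end{equation*}
We adopt these coefficients and approximate the errors as independent and Gaussian:
\begin{equation*}
\chi^2_{B}=\Big(\frac{0.275x+0.0780y+6}{46}\Big)^2+\Big(\frac{0.0159x+0.0167y+8}{21}\Big)^2 .
\end{equation*}
We minimize over the allowed $y$ and take $\Delta\chi_B^2=3.84$ as the 95\% limit. With $y$ unrestricted this gives $x=156\pm540$ and $c_s>0.029$, in agreement with \cite{Philcox}. The 2018 values $-26\pm47$ and $-38\pm24$ give $c_s>0.021$, in agreement with \cite{Planck18}.

At fixed $x$ the PR4 data prefer $y=-3.06x-149$. Near the limits quoted below, this lies under the interval allowed by Eq.~\eqref{eq:main1}. The constrained minimum is then at the lower end of that interval,
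\begin{equation*}
y=x-\frac{Q_2w+\sqrt{Q_2^2w^2+4Q_3(R\eta-Q_1xw)}}{2Q_3}.
\end{equation*}
The 95\% limit is reached at $(x,y)\simeq(670,-1280)$ for $\Lambda=10H$ and at $(x,y)\simeq(315,-65)$ for $\Lambda=20H$. For the larger cutoffs in Table~\ref{tab}, Eq.~\eqref{eq:univ} alone sets the limit.

\begin{table}[ht]
\centering
\begin{tabular}{cc|cccc|ccc}
&&&&&&\multicolumn{3}{c}{lower limit on $c_s$}\\
$\Lambda/H$&$v$&$Q_1$&$Q_2$&$Q_3$&$R$&$d$-wave&Eq.~\eqref{eq:main1}&Eq.~\eqref{eq:num}\\\hline
10&$3/5$&4.670&9.331&3.473&51.53&0.023&$0.039^\dagger$&0.039\\
20&$4/5$&6.560&16.05&10.12&49.01&0.046&$0.056^\dagger$&0.079\\
30&$13/15$&6.872&18.59&16.62&48.05&0.069&0.082&0.118\\
40&$9/10$&6.936&19.90&23.06&47.56&0.091&0.123&0.157\\
80&$19/20$&6.896&21.92&48.68&46.79&0.182&0.274&0.308
\end{tabular}
\caption{Lower limits on $c_s$ for arbitrary $M_3$ and $M_4$, with $N=16\pi$. Entries marked $\dagger$ also use the PR4 bispectrum at 95\% CL. The last column is the ideal case in which all $v<1$ are included.}
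\label{tab}
\end{table}

Eq.~\eqref{eq:main1} also bounds both amplitudes in Eq.~\eqref{eq:fnl}. For $\Lambda=40H$ it describes an ellipse, on which $0\le x<66$ and $-22.6<y<43.0$. This gives
\begin{gather}
-18<f_{NL}^{\dot\pi(\partial_i\pi)^2}\le0,\qquad-2.7<f_{NL}^{\dot\pi^3}<1.4,\\
c_s>0.12 .
\end{gather}

\section{Conclusion}

We have found the best lower bound on $c_s$ that follows from tree-level unitarity of two-body scattering up to a total energy $\Lambda$, together with a version that needs only a finite velocity. Neither depends on $M_3$ or $M_4$. At small $c_s$, the optimal bound is $1.7$ times the $d$-wave bound of \cite{BGLP}. The gain comes from applying the same criterion to moving pairs. If unitarity is imposed only at rest, the $d$-wave bound cannot be improved.

The critical sound speed is the smallest $c_s$ for which the theory can stay perturbative up to the symmetry breaking scale, $\Lambda=2f_\pi$. The first estimate, $0.47$ \cite{BGP}, used a single quartic operator. The value that holds for all couplings has been $0.31$ \cite{BGLP}. In the same convention, $N=8\pi$, Eq.~\eqref{eq:main2} replaces $(1-c_s^2)/c_s^4\le30\pi$ by $(1-c_s^2)/c_s^4\le3.39\pi$, and the critical value becomes $0.51$. For $N=16\pi$ it rises from $0.27$ to $0.44$.

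The closest calculation is that of Grall and Melville \cite{GM}, to whom we owe the use of moving frames and the condition $z\to0$. To our knowledge Eqs.~\eqref{eq:main1} and \eqref{eq:main2} and the proof of optimality are new. The momentum cutoff they quote restricts only $z$. The first two rows of Table~\ref{tab} are versions of their prior with $M_4$ left free, and we claim no numerical gain over their formula there. However, a prior that allows $z=0$ cannot raise the limit from $\chi_B^2$ above about $c_s=0.067$, its value on that line. The last three rows exceed both this value and the $d$-wave bound.

All our limits assume perturbative unitarity up to the stated $\Lambda$. Without that assumption, the best limit remains $c_s>0.029$ \cite{Philcox}. A measurement of $c_s$ below one of our limits would show that new physics or strong coupling sets in below the corresponding energy.

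\end{document}
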